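\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\setlist[enumerate]{label=(\roman*),leftmargin=2em}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\bS}{\mathbf S}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bw}{\mathbf w}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\PV}{PV}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}
\title{Spacings for a point scatterer on the cubic three-torus:\\ short windows and smallest gaps}
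\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Lutsko proved that the gaps between the new eigenvalues of a point scatterer on the cubic three-torus have a limiting distribution $F$, with $F(s)\asymp s^5$ near zero. We make this local and quantitative. In every energy window $(X,X+Y]$ with $\exp(40\sqrt{\log X\log\log X})\le Y\le X$, the proportion of gaps at most $s$ is $F(s)+O(\Delta(s+\Delta)^4)$, where $\Delta=(\log\log Y)^6/\log Y$. A zero-free half-plane for Dirichlet $L$-functions allows $Y$ to be a power of $\log X$, whereas the law fails in some windows of length $\asymp\log\log X$. The smallest gaps in a random window of length $n\le(\log X)^{5-\eps}$ have size $n^{-1/5}$ and obey a Poisson law. We also show that $F$ is smooth on $(0,\infty)$ and expand it to all orders at zero.
\end{abstract}

\section{Introduction}

The conjectures of Berry--Tabor \cite{BT} and Bohigas--Giannoni--Schmit \cite{BGS} describe quantum energy levels at the scale of their mean spacing. Point scatterers, brought into the subject by \v Seba \cite{S}, are among the few systems whose statistics at this scale can be computed rigorously. For the cubic three-torus, Lutsko \cite{L} recently found the limiting gap law and its behavior at zero. That limit averages over the whole spectrum, has no rate, and is taken before the gap size tends to zero. Here we prove the law in individual short windows, with a rate, and for gaps that shrink with the energy.

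Let $r(n)$ count the representations of $n$ as a sum of three squares. The set $\cS:=\{n:r(n)>0\}$ is the Laplace spectrum of $\R^3/(2\pi\Z)^3$ and has density $\rho:=5/6$. The \emph{new eigenvalues} of the point scatterer with parameter $c\in\R$ are the solutions of
\[
 G(\lambda)=c,\qquad G(\lambda):=\sum_{n\ge0}r(n)\Big(\frac1{n-\lambda}-\frac n{n^2+1}\Big).
\]
They interlace $\cS$. List the positive ones as $\Lambda_1<\Lambda_2<\cdots$ and put $s_j:=\rho(\Lambda_{j+1}-\Lambda_j)$. By \cite[Theorems 1.1 and 1.2]{L}, the $s_j$ have a limiting distribution function $F$, independent of $c$, and
\begin{equation}\label{eq:L}
 F(s)=s^5\Psi(\log_2s^{-2})+o(s^5)\qquad(s\downarrow0),
\end{equation}
with $\Psi$ continuous, positive and of period one.

Let $F_{X,Y}(s)$ be the proportion of the indices $j$ with $X<\Lambda_j\le X+Y$ for which $s_j\le s$. Call a pair of integers $Y\le X$, with $X$ large, \emph{admissible} if one of the following holds.
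\begin{enumerate}
\item $Y\ge\exp(40\sqrt{\log X\log\log X})$.
\item $Y\ge(\log X)^{6/(1-\theta)}$, where $\theta\in[1/2,1)$ is fixed and no quadratic Dirichlet $L$-function vanishes in $\Re s>\theta$.
\end{enumerate}
The preprint \cite{O} asserts this zero-free half-plane with $\theta=7/8$; see also \cite{Liu}. Granting it, every $Y\ge(\log X)^{48}$ is admissible. Case (i) is unconditional. Put
\[
 \Delta=\Delta(Y):=\frac{(\log\log Y)^6}{\log Y}.
\]

\begin{theorem}\label{thm:main}
Uniformly for admissible $(X,Y)$, $|c|\le\sqrt X/\log Y$ and $s>0$,
\[
 F_{X,Y}(s)=F(s)+O\big(\Delta(s+\Delta)^4\big).
\]
In particular, $F_{X,Y}(s)\sim s^5\Psi(\log_2s^{-2})$ whenever $s\to0$ and $s/\Delta\to\infty$. For fixed $c$, both statements also hold for the first $N$ gaps, with $\Delta=\Delta(N)$.
\end{theorem}

One might hope that $Y\to\infty$ is enough for convergence. This is false.

\begin{theorem}\label{thm:fail}
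There is $c_0>0$ such that, for all large $X_0$ and $Y:=\lfloor c_0\log\log X_0\rfloor$, some integer $X\in(X_0,2X_0]$ satisfies $\sup_s|F_{X,Y}(s)-F(s)|\ge1/20$ for every $c$.
\end{theorem}

In a window of length $n$, the fifth-power law can persist only down to $s\asymp n^{-1/5}$. For windows placed at random we reach this scale.

\begin{theorem}\label{thm:poisson}
Fix $c$ and let $X\to\infty$ with $(X,Y)$ admissible. Suppose that $s\to0$, that $s/\Delta\to\infty$, and that the integers $n$ satisfy $\rho nF(s)\to\lambda\in(0,\infty)$. If $m$ is a uniform integer in $(X,X+Y]$, then
\[
 \#\{j:m<\Lambda_j\le m+n,\ s_j\le s\}\ \Longrightarrow\ \mathrm{Poisson}(\lambda).
\]
Hence, if $n\to\infty$ and $n=o(\Delta^{-5})$, then for fixed $x>0$
\[
 \PP\Big(\min_{m<\Lambda_j\le m+n}s_j>\frac{x}{(\rho n)^{1/5}}\Big)
 =\exp\Big(-x^5\,\Psi\Big(\log_2\frac{(\rho n)^{2/5}}{x^2}\Big)\Big)+o(1).
\]
\end{theorem}

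Finally we extend \eqref{eq:L} to all orders. A function is \emph{limit-periodic} if it is a uniform limit of continuous functions with integer periods.

\begin{theorem}\label{thm:expand}
The function $F$ is $C^\infty$ on $(0,\infty)$. There are smooth limit-periodic functions $\Psi_0=\Psi,\Psi_1,\Psi_2,\dots$, with bounded derivatives, such that for every $J$
\[
 F(s)=\sum_{j<J}s^{5+2j}\Psi_j(\log_2s^{-2})+O_J(s^{5+2J})\qquad(s\downarrow0).
\]
The expansion may be differentiated any number of times. The functions $\Psi_0,\Psi_1,\Psi_2$ have period one.
\end{theorem}

We expect the fifth-power law to hold among the first $N$ gaps as soon as $Ns^5\to\infty$. We do not prove this, nor any power saving in Theorem~\ref{thm:main}: our moment comparison stops at the scale $1/\log Y$. We also leave open the exact threshold for $Y$, and whether $\Psi$ is nonconstant.

\subsection{Relation to earlier work}
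Rudnick--Uebersch\"ar \cite{RU} found the mean displacement between old and new levels. Kurlberg \cite{K} bounded the upper density of gaps at most $s$ by $O(s^{4-\eps})$ and traced small gaps to high powers of four. From Lutsko \cite{L} we take the random model, its local densities, the positivity of $\Psi$ and one elementary lemma on roots. The idea of conditioning outside a block of primes, while keeping the interactions inside it, is also from \cite{L}, where it yields Fourier decay of order $3/2$. A sparser block gives decay of every order.

Approximating $L(1,\chi)$ by short Euler products through zero-density estimates goes back to Elliott; we follow Granville--Soundararajan \cite{GS}. Errors of the form $(\log x)^{-1+o(1)}$ were obtained by comparing moments for $L(1,\chi_d)$ in \cite{GS} and for $\zeta(1+it)$ in \cite{LLR}. Our coupling uses the same principle, with the smoothing familiar from work on bounded independence \cite{DKN,KM}. Poisson laws for smallest gaps are known for determinantal processes and random matrices \cite{So,BB}, and we use factorial moments as those papers do. For smallest gaps of rectangular billiards see \cite{BBRR}. Theorem~\ref{thm:fail} adapts Chowla's device of prescribing characters at small primes (see \cite[\S1]{GS}).

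\subsection{Proof outline}
Section~\ref{sec:euler} replaces the multiplicities by short Euler products. In Section~\ref{sec:coupling} we fix the contribution of the primes below a small multiple of $\log Y$. To accuracy $\Delta$, the remaining primes enter the Green function linearly, through $O(\log\log Y)$ statistics. About $\log Y/\log\log Y$ moments of these statistics match the model. This lets us couple the true gaps with the model gaps to within $O(\Delta)$, outside an event of probability $O((\log Y)^{-A})$.

Sections~\ref{sec:smooth} and~\ref{sec:law} concern the model. Finitely many linear statistics of the multiplicities have a Schwartz density, and the Kac--Rice formula then gives Theorem~\ref{thm:expand}. The bound $F'(s)\ll s^4$ and the coupling give Theorem~\ref{thm:main}. Section~\ref{sec:poisson} applies both tools at several energies at once, and Section~\ref{sec:fail} constructs the exceptional windows.

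\subsection*{Notation}
The variable $U=(t,V)$ is Haar distributed on $\widehat\Z=\Z_2\times\Omega_o$, where $\Omega_o:=\prod_{p>2}\Z_p$. Principal values are symmetric. In a sum over poles, terms with zero numerator are omitted. The letters $A,B$ denote large fixed integers, on which implied constants may depend. Constants may also depend on $\theta$.

\section{Preliminaries}

\subsection{Local densities}
For $\omega\in\widehat\Z$ let $\beta_p(\omega):=\lim_\nu p^{-2\nu}\#\{v\bmod p^\nu:|v|^2\equiv\omega\}$. We use the following facts from \cite[Lemma 5.1 and \S7.3]{L}. First,
\begin{equation}\label{eq:two}
 \beta_2(4\omega)=\tfrac12\beta_2(\omega),\qquad
 \beta_2(\omega)=\begin{cases}3/2,&\omega\equiv1,2\pmod4,\\1,&\omega\equiv3\pmod8,\\0,&\omega\equiv7\pmod8.\end{cases}
\end{equation}
For odd $p$, the value $\beta_p(\omega)$ depends only on the $p$-adic valuation and leading digit of $\omega$. With $\delta_p:=\beta_p-1$ and $\chi_p(\omega):=(\frac{-\omega}p)$,
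\begin{gather}
 |\delta_p|\le1/p,\qquad \E\delta_p(U)=0,\qquad
 \delta_p(\omega)=\chi_p(\omega)/p+O(p^{-2})\quad(p^2\nmid\omega),\label{eq:odd}\\
 \E\delta_p(U)^2=\frac1{p(p+1)},\qquad \E\,\delta_p(U)\delta_p(U+k)=-p^{-3}\quad(p\nmid k).\label{eq:cov}
\end{gather}
Each $\beta_p$ is the sum of its Fourier series. At a frequency $\alpha$ of exact denominator $p^\nu$,
\begin{equation}\label{eq:fourier}
 |\widehat\beta_p(\alpha)|=p^{-3\nu/2}\quad(p>2),\qquad |\widehat\beta_2(\alpha)|\le3\cdot2^{-3\nu/2}.
\end{equation}

Put $W_z:=\prod_{2<p\le z}\beta_p$ and $a_z:=\beta_2W_z$, so that $1/\log z\ll W_z\ll\log z$. Let $W$ and $a$ be the limits as $z\to\infty$. By \eqref{eq:odd} and independence, they exist almost surely, all subproducts of $W$ have uniformly bounded moments of each real order, and
\begin{equation}\label{eq:Haartail}
 \|W-W_z\|_2+\|\log(W/W_z)\|_2\ll z^{-1/2}.
\end{equation}
The limits also exist at integers $n\ge1$, and the classical exact formula for three squares \cite{Ba} reads $r(n)=2\pi\sqrt n\,a(n)$.

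\subsection{The limiting law}
The model Green function is
\[
 H(x)=H(U,x):=\PV\sum_{k\in\Z}\frac{a(U+k)}{k-x},
\]
with convergence in $L^2$. Almost surely its poles are the $k$ with $\beta_2(t+k)>0$, and it increases between them. The event $E:=\{\beta_2(t)>0\}$ has probability $\rho$. On $E$, let $-3\le k_-<0<k_+\le3$ be the poles next to $0$, let $x_-\in(k_-,0)$ and $x_+\in(0,k_+)$ be the zeros, and put $d(U):=x_+-x_-$. By \cite[\S\S6 and 7.1]{L},
\[
 F(s)=\PP(\rho\,d(U)\le s\mid E).
\]
For positive $n\in\cS$, let $d_n$ be the distance between the two new eigenvalues next to $n$. The numbers $\rho d_n$ are the $s_j$.

\section{Short Euler products}\label{sec:euler}

In this section and the next, $(X,Y)$ is admissible, $|c|\le\sqrt X/\log Y$, and
\[
 L:=\log Y,\qquad L_2:=\log L,\qquad z_2:=Y^{2/5}.
\]
We quote two results. If $\chi$ is primitive modulo $q\ge3$, $2/\log z\le\eta\le1/2$, and $L(s,\chi)\ne0$ for $\Re s>1-\eta$, $|\Im s|\le z+3$, then
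\begin{equation}\label{eq:GS}
 \sum_{p>z}\frac{\chi(p)}p\ll(\log q)(\log z)^2z^{-\eta}.
\end{equation}
This is \cite[Lemma 2.1]{GS} at $s=1$, since higher prime powers contribute $O(z^{-1/2})$. Also, at most $Q^{6\eta}(\log Q)^{O(1)}$ primitive characters of conductor at most $Q$ have a zero with $\Re s\ge1-\eta$ and $|\Im s|\le Q$; see \cite[Th\'eor\`eme 20]{Bo} and \cite[proof of Proposition 2.2]{GS}.

\begin{lemma}\label{lem:exc}
We have $a(n)\ll\log^2(2n)$ for all $n\ge1$. There is a set $\cE$ of integers, empty in case \textup{(ii)} and with $O(Y^{3/5})$ elements in any interval of length $Y$, such that
\[
 \log\frac{W(n)}{W_{z_2}(n)}\ll\frac1{L^2\log X}\qquad(1\le n\le4X,\ n\notin\cE).
\]
\end{lemma}

\begin{proof}
Let $\chi$ be the character of $\mathbb Q(\sqrt{-n})$. Its conductor is at most $4n$, and $\chi(p)=\chi_p(n)$ for $p\nmid2n$. By \eqref{eq:odd}, $W(n)\ll L(1,\chi)\exp(\sum_{p\mid n}2/p)\ll\log^2(2n)$, and
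\[
 \log\frac{W(n)}{W_{z_2}(n)}=\sum_{p>z_2}\frac{\chi(p)}p+O\Big(\frac{\log X}{z_2}\Big)\qquad(n\le4X).
\]
Take $\eta=L/(100\log X)$ in case (i) and $\eta=1-\theta$ in case (ii). In both cases $z_2^\eta\ge L^4\log^2X$, so \eqref{eq:GS} gives the estimate when $\chi$ has the required zero-free rectangle. In case (i), the density bound with $Q=16X$ shows that at most $Y^{1/10}$ characters lack it. Each corresponds to the integers $Df^2$ with $D$ fixed, and an interval of length $Y$ contains at most $1+\sqrt Y$ of these.
\end{proof}

\begin{lemma}\label{lem:second}
Let $n$ be uniform on a progression with at least $Y^{9/10}$ terms. Let $z\ge2$, and let $\cP$ be a set of primes in $(z,z_2]$ that do not divide its difference. Then
\[
 \E\Big|\sum_{p\in\cP}\log\beta_p(n)\Big|\ll z^{-1/2}+Y^{-1/20}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:odd}, $\E|\log\beta_p(n)-\chi_p(n)/p|\ll p^{-2}$. For $p\ne p'$, periodicity gives $|\E\chi_p(n)\chi_{p'}(n)|\le pp'Y^{-9/10}$. Thus $\E(\sum\chi_p(n)/p)^2\ll z^{-1}+z_2^2Y^{-9/10}$.
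\end{proof}

\begin{lemma}\label{lem:tail}
For every $\omega\in\widehat\Z$, $z\ge e^4$ and $1\le K<K'$,
\[
 \sum_{K<|k|\le K'}\frac{a_z(\omega+k)}k\ll(\log z)^{O(1)}K^{-1/\log z}.
\]
\end{lemma}

\begin{proof}
Write $a_z=\sum_qA_q$, where $A_q$ collects the frequencies of exact denominator $q$. It is multiplicative in $q$. By \eqref{eq:odd} and \eqref{eq:fourier}, $\|A_p\|_\infty\ll1/p$ and $\|A_{p^\nu}\|_\infty\le3p^{-\nu/2}$. The term $q=1$ cancels by symmetry. For $q>1$, the function $A_q$ has period $q$ and mean zero. Summing trivially for $|k|\le q$ and by parts beyond, its contribution is
\[
 \ll\|A_q\|_\infty\log(1+q/K)\le\|A_q\|_\infty\,\sigma^{-1}(q/K)^\sigma,\qquad\sigma:=1/\log z.
\]
Finally $\sum_q\|A_q\|_\infty q^\sigma\le\prod_{p\le z}(1+O(1/p))\ll(\log z)^{O(1)}$.
\end{proof}

The next lemma is a variant of the truncation in \cite[Appendix]{K}.

\begin{lemma}\label{lem:trunc}
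For integers $X<n\le3X$ and real $|x|\le3$,
\[
 f_n(x):=\frac{G(n+x)-c}{2\pi\sqrt n}
 =\sum_{|k|\le6}\frac{a(n+k)\sqrt{1+k/n}}{k-x}+\sum_{6<|k|\le X^{3/4}}\frac{a(n+k)}{k-x}+O(1/L).
\]
\end{lemma}

\begin{proof}
Put $K_1:=X^{3/4}$ and $\phi(l):=(l-n)^{-1}-l^{-1}$. Since $r(l)\ll\sqrt l\log^2(2l)$,
\[
 G(n+x)=\sum_{|k|\le K_1}\frac{r(n+k)}{k-x}+\sum_{l\ge1,\ |l-n|>K_1}r(l)\phi(l)+O(X^{1/4}\log^2X).
\]
By $\sum_{1\le l\le y}r(l)=\frac43\pi y^{3/2}+O(y)$ and partial summation, the second sum differs by $O(X^{1/4})$ from the integral of $2\pi\sqrt y\,\phi(y)$ over $y>0$, $|y-n|>K_1$. The principal value of this integral over $(0,\infty)$ is zero, and over $|y-n|\le K_1$ it is $O(K_1/\sqrt X)$. Divide by $2\pi\sqrt n$ and use $\sqrt{1+k/n}=1+O(|k|/X)$ for $|k|>6$.
\end{proof}

\section{Coupling the spectrum with the model}\label{sec:coupling}

\begin{proposition}\label{prop:coupling}
Fix $A$ and $r$, and let $n_1,\dots,n_r\in[0,X]$ be integers. A uniform integer $m\in(X,X+Y]$ can be coupled with $U$ so that, with probability $1-O(L^{-A})$, the following holds for every $i$. We have $\beta_2(m+n_i)=\beta_2(U+n_i)$, and if this number is positive then
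\[
 |d_{m+n_i}-d(U+n_i)|\ll\Delta.
\]
The constants do not depend on the $n_i$.
\end{proposition}

Put
\[
 B:=2A+20,\qquad z_0:=\frac L{50B},\qquad z_1:=L^B,\qquad K:=z_1^{2L_2},\qquad M:=\prod_{p\le z_0}p^{\nu_p},
\]
where $p^{\nu_p}$ is the least power of $p$ above $z_1$. Then $\log K\ll L_2^2$ and $M\le z_1^{2\pi(z_0)}\le Y^{1/20}$.

\begin{lemma}\label{lem:moments}
Let $\Phi=\sum_{z_0<p\le z_1}\Phi_p$, where $\Phi_p$ is real, $p$-periodic and of mean zero. Suppose that $\sum\|\Phi_p\|_\infty\le z_1$ and $\sum\|\Phi_p\|_\infty^2\le\tau^2$. If $n$ is uniform on a progression of difference $1$ or $M$ with at least $Y^{9/10}$ terms, then for all $j\ge1$
\[
 |\E\Phi(n)^j-\E\Phi(U)^j|\le2z_1^{2j}Y^{-9/10},\qquad \E\Phi(U)^{2j}\le\frac{(2j)!}{j!}(2\tau^2)^j.
\]
\end{lemma}

\begin{proof}
Each term of the expansion of $\Phi^j$ has a period that is at most $z_1^j$ and coprime to $M$. This gives the first bound. The second is Khintchine's inequality after symmetrization.
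\end{proof}

Let $b(\omega)$ be the value of $a_{z_0}$ at the least positive residue of $\omega$ modulo $M$, and put
\[
 S(\omega):=\sum_{z_0<p\le z_1}\frac{\chi_p(\omega)}p,\qquad
 \widetilde f_\omega(x):=\sum_{|k|\le K}\frac{b(\omega+k)(1+S(\omega+k))}{k-x},\qquad
 N_\omega(x):=\sum_{|k|\le6}\frac{b(\omega+k)}{|k-x|}.
\]
We always have $b\ll L_2$ and $S\ll1$. By \eqref{eq:two}, $N_\omega(x)\gg1/L_2$ for $|x|\le3$.

Call $\omega$ \emph{regular} if no $p\le z_0$ has $p^{\nu_p}\mid4\omega$, fewer than $B$ primes $p\in(z_0,z_1]$ have $p^2\mid\omega$, and $|S(\omega)|\le C_1L^{-1/2}$. Here $C_1$ is a large constant. Under the first condition, each $\beta_p(\omega)$ with $p\le z_0$ is determined by $\omega\bmod M$. Hence \eqref{eq:odd} gives
\begin{equation}\label{eq:regular}
 a_{z_1}(\omega)=b(\omega)\big(1+S(\omega)+O(1/L)\big)\qquad(\omega\text{ regular}).
\end{equation}

\begin{lemma}\label{lem:linear}
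Let $\omega$ be either $U$ or uniform on $Y$ consecutive integers in $(X,3X]$, and write $f_U:=H(U,\cdot)$. With probability $1-O(L^{-A})$, the points $\omega+k$ with $|k|\le6$ are regular and satisfy $a(\omega+k)\asymp b(\omega+k)$, and
\[
 |f_\omega(x)-\widetilde f_\omega(x)|\ll\frac{L_2^4}L\,N_\omega(x)
\]
for all $x\in[-3,3]$ that are not poles.
\end{lemma}

\begin{proof}
Each $\omega+k$ is irregular with probability $O(L^{1-B})$. For the first two conditions this follows by counting residue classes. For the third, Lemma~\ref{lem:moments} with $j=\lceil BL_2\rceil$ and $\tau^2\asymp1/(LL_2)$ gives $\E S^{2j}\le(C/L)^j$, and Markov's inequality applies.

Let $\omega$ be an integer. Starting from Lemma~\ref{lem:trunc}, we modify the sum over $|k|>6$ in five steps, uniformly in $x$. Recall that $(k-x)^{-1}=k^{-1}+O(k^{-2})$.
\begin{enumerate}
\item Replace $a$ by $a_{z_2}$. By Lemma~\ref{lem:exc}, the terms outside $\cE$ cost $O(1/L)$. Those in $\cE$, if there are any, cost $O(Y^{-2/5}\log^3X)$ in mean.
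\item Discard $|k|>e^{L^2}$. By Lemma~\ref{lem:tail} this costs $O(1/L)$.
\item Replace $a_{z_2}$ by $a_{z_1}$. Since $|a_{z_2}-a_{z_1}|\ll L|\log(W_{z_2}/W_{z_1})|$, Lemma~\ref{lem:second} bounds the mean cost by $O(L^3z_1^{-1/2})$.
\item Discard $|k|>K$. By Lemma~\ref{lem:tail} this costs $O(1/L)$.
\item Replace $a_{z_1}$ by $b(1+S)$. By \eqref{eq:regular}, regular terms cost $O(L_2^3/L)$. Irregular terms cost $O(L_2^3L^{1-B})$ in mean.
\end{enumerate}
Every mean cost is $O(L^{-A-1})$. Thus, with probability $1-O(L^{-A})$, the total error is $O(L_2^3/L)$, which is $O(N_\omega(x)L_2^4/L)$.

With the same probability, the thirteen points $\omega+k$ with $|k|\le6$ are regular and have $\log(W/W_{z_1})\ll1/L$, by Lemmas~\ref{lem:exc} and~\ref{lem:second}. Their numerators are then $b(1+S+O(1/L))$, as required.

For $\omega=U$, use \eqref{eq:Haartail} and the $L^2$-boundedness of the discrete Hilbert transform to replace $a$ directly by $a_{z_1}$. The remaining steps are the same.
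\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coupling}]
Couple $m$ and $U$ so that $m\equiv U\pmod M$ with probability $1-O(M/Y)$, and condition on the common class. This fixes all values of $b$, and leaves $m$ uniform on a progression with at least $Y^{9/10}$ terms. Let $\bS(\omega)\in\R^N$ list, for each $i$, the numbers
\[
 S(\omega+n_i+k)\quad(|k|\le6),\qquad
 \sum_{6<|k|\le K}\frac{6^j\,(bS)(\omega+n_i+k)}{k^{j+1}}\quad(0\le j\le2L_2).
\]
Here $N\ll L_2$. Expanding $(k-x)^{-1}$ in powers of $x/k$ gives, for $|x|\le3$,
\begin{equation}\label{eq:finite}
 |\widetilde f_{m+n_i}(x)-\widetilde f_{U+n_i}(x)|\ll\big(\|\bS(m)-\bS(U)\|_\infty+1/L\big)L_2\,N_{U+n_i}(x).
\end{equation}

The part of $\bS$ that comes from $p$ is $p$-periodic, has mean zero, and has Euclidean norm $O(L_2^3/p)$. The squares of these bounds have sum $\tau^2\asymp L_2^5/L$. Put
\[
 j_1:=\lfloor L/(10\log z_1)\rfloor,\qquad\Xi:=\sqrt{j_1}/(4\tau)\asymp L/L_2^3.
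\]
For $|\xi|\le\Xi$, expand $e^{i\xi\cdot\bS}$ to degree $2j_1-1$ and apply Lemma~\ref{lem:moments} to $\xi\cdot\bS$. This gives
\[
 |\E e^{i\xi\cdot\bS(m)}-\E e^{i\xi\cdot\bS(U)}|\ll Y^{-1/2}+\frac{(2\Xi^2\tau^2)^{j_1}}{j_1!}\ll e^{-j_1}.
\]

Add to each of $\bS(m)$ and $\bS(U)$ an independent centered Gaussian vector of covariance $\eta^2I$, where $\eta:=C_2L_2/\Xi$. By Fourier inversion, the resulting densities differ by
\[
 O\big(\eta^{-N}(e^{-j_1}+e^{-C_2^2L_2^2/4})\big).
\]
Both give mass $1-O(L^{-A})$ to $[-L,L]^N$, and $(2L/\eta)^N\le(2L^2)^N=\exp(O(L_2^2))$. For large $C_2$, their total variation distance is therefore $O(L^{-A})$. Couple them to be equal outside an event of that probability. The Gaussian coordinates are all at most $\eta L_2$ in modulus with probability $1-O(L^{-A})$. Thus $\|\bS(m)-\bS(U)\|_\infty\ll L_2^5/L$ with probability $1-O(L^{-A})$.

Now remove the conditioning, and write $n=m+n_i$ and $U'=U+n_i$. By Lemma~\ref{lem:linear} and \eqref{eq:finite}, with probability $1-O(L^{-A})$ we have $\beta_2(n+k)=\beta_2(U'+k)$ for $|k|\le6$, and
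\[
 |f_n(x)-H(U',x)|\ll\Delta\sum_{|k|\le6}\frac{a(U'+k)}{|k-x|}\qquad(|x|\le3).
\]
Let $x'$ and $x$ be the zeros of $f_n$ and $H(U',\cdot)$ between the same two consecutive poles in $[-3,3]$. Then
\[
 |H(U',x')|=|x'-x|\sum_k\frac{a(U'+k)}{(k-x)(k-x')}\ge\frac{|x'-x|}9\sum_{|k|\le6}\frac{a(U'+k)}{|k-x'|},
\]
because every term is positive. Hence $|x'-x|\ll\Delta$.
\end{proof}

\section{Smoothing to all orders}\label{sec:smooth}

\subsection{Linear forms in the multiplicities}
For a real sequence $w$ and a unit $q$ of $\Omega_o$, define the \emph{form of step $q$}
\[
 \langle w\rangle_q(V):=\PV\sum_kw_kW(V+qk).
\]
Its norm $\|w\|$ is the least $C$ such that $|w_k|\le C/(1+|k|)$ for all $k$ and
\[
 \Big\|\sum_{K<|k|\le K'}w_kW(V+qk)\Big\|_2\le CK^{-1/5}\qquad\text{for all units $q$ and all }1\le K<K'.
\]
A dyadic block of terms is $O(\|w\|)$ in every $L^p$, $p<\infty$. By interpolation with the $L^2$ bound, forms of bounded norm and their partial sums have bounded moments of each order. The map $q\mapsto\langle w\rangle_q$ is continuous into $L^2$, being a uniform limit of finite sums.

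\begin{lemma}\label{lem:forms}
Sequences with $w_k\ll(1+|k|)^{-2}$, and the sequences $w_k=\beta_2(t+k)/k$ with $w_0=0$, have bounded norm, uniformly in $t$.
\end{lemma}

\begin{proof}
The first case is clear. In the second, expand $\beta_2$ and $W$ in frequencies $\alpha$ and $\vartheta$. Use the triangle inequality in $\alpha$ and Parseval's identity in $\vartheta$. The multiplier is $\sum_{K<|k|\le K'}e^{2\pi ik(\alpha+q\vartheta)}/k$. It is always bounded, and it is $O(Q^2/K)$ if $\alpha$ and $\vartheta$ have denominators at most $Q$. By \eqref{eq:fourier}, the other frequencies contribute $O(Q^{-1/2})$. Take $Q=K^{2/5}$.
\end{proof}

\subsection{A sparse block of primes}

\begin{proposition}\label{prop:decay}
Fix $A$ and $C$. Let $\Phi:=\sum_{i\le r}\langle w^i\rangle_1(V+n_i)$, where $r\le C$, $n_i\in\Z$ and $\|w^i\|\le C$. Let $\Pi$ be a product of at most $C$ translates of forms of norm at most $C$ and arbitrary steps. Put $c_j:=\sum_iw^i_{j-n_i}$, and suppose that $|c_{j_0}|\ge1/C$.

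Given $T\ge1$, put $P:=T^{11/10}$. Call a prime $p\in(P,2P]$ \emph{bad} if it divides a nonzero integer $j-j_0$ with $\min_i|j-n_i|\le T^{1/10}$. If at most $T$ primes are bad, then
\[
 \E[\Pi e^{iT\Phi}]\ll_{A,C}T^{-A}.
\]
\end{proposition}

\begin{proof}
We may take $T$ large. Truncate all forms at $|k|\le T^{5A+5}$; by H\"older's inequality this costs $O(T^{-A})$. Each form then has coefficients of total size $O(\log T)$. We keep the notation $c_j$, and still have $|c_{j_0}|\gg1$.

Choose a set $\cP$ of $\lceil T^{3/10}\rceil$ primes in $(P,2P]$ that are not bad. Put $B_j:=\prod_{2<p\notin\cP}\beta_p(V+j)$. Only $T^{O(1)}$ shifts $j$ occur, and $B_j^{\pm1}$ has all moments. Outside an event of probability $O(T^{-2A})$ we therefore have $T^{-1/100}\le B_j\le T^{1/100}$ for all of them. That event contributes $O(T^{-A})$. Fix coordinates outside $\cP$ for which these bounds hold, and write
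\[
 \Phi=\sum_{S\subseteq\cP}\Phi_S,\qquad\Phi_S:=\sum_jc_jB_j\prod_{p\in S}\delta_p(V+j),\qquad\|\Phi_S\|_\infty\le T^{1/50}P^{-|S|}.
\]

The terms $\Phi_p:=\Phi_{\{p\}}$ are independent and centered. Since $p\in\cP$ is not bad, the sum of $|c_j|$ over $j\equiv j_0\pmod p$, $j\ne j_0$, is $O(T^{-1/10})$. By \eqref{eq:cov},
\[
 \E[\Phi_p\,\delta_p(V+j_0)]=\frac{c_{j_0}B_{j_0}}{p(p+1)}+O\big(p^{-2}T^{-9/100}+p^{-3}T^{1/50}\big).
\]
The first term dominates, so Cauchy--Schwarz gives $\Var\Phi_p\gg P^{-2}T^{-1/50}$. As $|T\Phi_p|\le1/2$, it follows that
\[
 |\E e^{iT\Phi_p}|\le\exp(-\tfrac14T^2\Var\Phi_p)\le\exp(-T^{-1/4}).
\]

For a bounded function $f$ of $(V_p)_{p\in\cP}$, let $\|f\|_*$ be the infimum of $\sum_S2^{|S|}\|f_S\|_\infty$ over the decompositions $f=\sum_Sf_S$ in which $f_S$ depends only on the coordinates in $S$. This norm is submultiplicative. Integrating each $f_S$ first over the coordinates outside $S$ gives
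\begin{equation}\label{eq:algebra}
 \Big|\E\Big[f\prod_{p\in\cP}e^{iT\Phi_p}\Big]\Big|\le\exp(-T^{-1/4}|\cP|)\,\|f\|_*\le\exp(-T^{1/20})\,\|f\|_*.
\end{equation}
Put $\mathcal R:=\sum_{|S|\ge2}\Phi_S$. Then $T\|\mathcal R\|_*\ll T^{51/50}(|\cP|/P)^2=o(1)$, so $\|e^{iT\mathcal R}\|_*\le2$. Each factor of $\Pi$ has $*$-norm at most $T^{1/50}\prod_{p\in\cP}(1+2/p)\ll T^{1/50}$. Now apply \eqref{eq:algebra} to $f=\Pi e^{iT\mathcal R}$.
\end{proof}

Call a vector $\bZ=(\langle w^1\rangle_1,\dots,\langle w^e\rangle_1)$ \emph{nondegenerate}, with constant $C$, if $\|w^i\|\le C$ and
\[
 \max_{|k|\le C}\Big|\sum_i\xi_iw^i_k\Big|\ge|\xi|/C\qquad(\xi\in\R^e).
\]

\begin{corollary}\label{cor:schwartz}
Let $\bZ$ be nondegenerate, and let $\Pi$ be a polynomial in forms of arbitrary steps. The measure $\E[\Pi;\bZ\in dx]$ has a Schwartz density. Its seminorms are bounded in terms of $e$, $C$, the polynomial and the norms of the forms. If the forms depend smoothly on parameters, and their derivatives are sums of forms of bounded norm, then the same holds for each derivative of the density in the parameters.
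\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:decay} with $r=1$, $n_1=0$ and $T=|\xi|$. For large $T$ no prime is bad, so $\E[\Pi e^{i\xi\cdot\bZ}]$ decays faster than every power of $|\xi|$. Differentiating in $\xi$ or in a parameter produces expressions of the same kind, multiplied by polynomials in $\xi$.
\end{proof}

We call this the density of $\bZ$ \emph{weighted by} $\Pi$. If a coordinate of $\bZ$ is almost surely positive, the density vanishes where that coordinate is negative. It then vanishes to infinite order where the coordinate is zero.

\section{The limiting distribution function}\label{sec:law}

Condition on $t$, with $\beta_2(t)>0$. This fixes $k_\pm$. Two indices $k\in[4,7]$ have $\beta_2(t+k)=3/2$. By Cauchy's determinant at these indices, $(H(x),H(y))$ is nondegenerate, locally uniformly for $k_-<x<0<y<k_+$.

\begin{lemma}\label{lem:KR}
The pair $(x_-,x_+)$ has a density $p_t(x,y)$. It is the value at $(0,0)$ of the density of $(H(x),H(y))$ weighted by $H'(x)H'(y)$.
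\end{lemma}

\begin{proof}
This is the Kac--Rice formula. By monotonicity, $\PP(x_-<x,\,x_+<y)=\PP(H(x)>0,\,H(y)>0)$. For a smooth approximation $\psi$ of the Heaviside function,
\[
 \partial_x\partial_y\,\E[\psi(H(x))\psi(H(y))]=\E[\psi'(H(x))\psi'(H(y))H'(x)H'(y)].
\]
Integrate over a compact rectangle and pass to the limit using Corollary~\ref{cor:schwartz}.
\end{proof}

\subsection{Smoothness away from zero}

\begin{proposition}\label{prop:smooth}
The function $F$ is $C^\infty$ on $(0,\infty)$.
\end{proposition}

\begin{proof}
Fix $\sigma_0>0$ and let $y-x\ge\sigma_0$. All bounds below are uniform in $t$. Put $\cK:=\{k_-,0,k_+\}$, $\eps_k:=\beta_2(t+k)$ and $\bw:=(W(V+k))_{k\in\cK}$. Write
\[
 H=H_*-\phi_\bw,\qquad\phi_\bw(x):=\sum_{k\in\cK}\frac{\eps_kw_k}{x-k}.
\]
The poles of $H_*$ are at distance at least one from $[k_-,k_+]$. Hence $(\bw,H_*(x),H_*(y))$ is uniformly nondegenerate and uniformly smooth in $x$ and $y$. Let $g_{ij}$ be its density weighted by $H_*'(x)^iH_*'(y)^j$. By Lemma~\ref{lem:KR},
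\[
 p_t(x,y)=\sum_{i,j\in\{0,1\}}\int_{(0,\infty)^3}g_{ij}\big(x,y;\bw,\phi_\bw(x),\phi_\bw(y)\big)\,(-\phi_\bw'(x))^{1-i}(-\phi_\bw'(y))^{1-j}\,d\bw.
\]

Put $\Omega:=\sum_k(w_k+1/w_k)$. Every derivative of $g_{ij}$, at the point shown, decays faster than any power of $\Omega(1+|\phi_\bw(x)|)(1+|\phi_\bw(y)|)$. Let $e_x$ be the distance from $x$ to a nearest $k\in\cK$, and put $\eps_x:=\eps_k$. Then
\[
 1+\eps_x/e_x\ll\Omega^2(1+|\phi_\bw(x)|),\qquad\phi_\bw'(x)\ll\Omega(1+\eps_x/e_x^2),\qquad\phi_\bw^{(i)}(x)\ll_i\Omega e_x^{-i-1}.
\]
Differentiating under the integral gives
\begin{equation}\label{eq:pt}
 \partial_x^ip_t(x,y)\ll_{i,B}e_x^{-2i-2}\Big(1+\frac{\eps_x}{e_x}\Big)^{-B}\cdot\Big(1+\frac{\eps_y}{(\eps_y+e_y)^2}\Big),
\end{equation}
and likewise with $x$ and $y$ exchanged. The factor in $y$ has bounded integral. If $\eps_x\ge1$, the factor in $x$ is bounded and tends to zero at the pole.

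By \eqref{eq:two}, a pole with $\eps_k<1$ has $4\mid t+k$. Any two such poles have at least two others between them, so $\cK$ contains at most one. Call it $k_*$, and put $k_*:=0$ if there is none. Extend $p_t$ by zero. Let $\psi$ be a smooth cutoff that equals one within $\sigma_0/4$ of $k_*$ and is supported within $\sigma_0/2$ of it. For $\sigma>\sigma_0$, the conditional density of $d$ is
\[
 \int(1-\psi(y-\sigma))\,p_t(y-\sigma,y)\,dy+\int\psi(x)\,p_t(x,x+\sigma)\,dx.
\]
In each integral, $\sigma$ enters only through a variable at distance at least $\sigma_0/4$ from $k_*$. By \eqref{eq:pt}, every derivative in $\sigma$ exists and is bounded uniformly in $t$. Average over $t$.
\end{proof}

\subsection{An exact formula for small gaps}
For $x<0<y$ put $u:=x+y$ and $v:=-xy$. Then $(y-x)^2=u^2+4v$ and $du\,dv=(y-x)\,dx\,dy$. For $|u|,|v|\le1/4$ and any $t\in\Z_2$, define
\[
 h_t:=\PV\sum_{k\ne0}\frac{k\,\beta_2(t+k)W(V+k)}{k^2-uk-v},\qquad
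 D_t:=\sum_{k\ne0}\frac{\beta_2(t+k)W(V+k)}{k^2-uk-v}.
\]
The vector $\bZ_t:=(h_t,D_t,W)$ is uniformly nondegenerate, as one sees from $k=0$ and the two indices in $[4,7]$. Its last two coordinates are positive. Let $g_t(u,v;\cdot)$ be its density weighted by
\[
 J_t:=(D_t+v\partial_vD_t)^2+u\,\partial_uD_t\,(D_t+v\partial_vD_t)-v(\partial_uD_t)^2,
\]
and put
\begin{equation}\label{eq:pi}
 \pi_t(u,v,\lambda):=\int_0^\infty g_t(u,v;0,\lambda w,w)\,dw\qquad(\lambda>0).
\end{equation}
The density $g_t$ decays rapidly as either of its last two arguments tends to $0$ or $\infty$. Hence $\pi_t$ is \emph{flat}: every derivative is $O(\min(\lambda,1/\lambda)^B)$ for every $B$, uniformly in the other variables.

\begin{lemma}\label{lem:exact}
Let $\eps:=\beta_2(t)>0$. Given $t$, the pair $(x_-+x_+,\,-x_-x_+)$ has density $v^{-1}\pi_t(u,v,\eps/v)$ on the region $v>0$, $u^2+4v\le1/16$.
\end{lemma}

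\begin{proof}
Put $\widetilde D:=D_t-\eps W/v$. Since $(k-x)(k-y)=k^2-uk-v$,
\[
 H(x)=h_t-y\widetilde D,\qquad H(y)=h_t-x\widetilde D.
\]
This linear substitution has determinant $y-x$. Differentiate $(y-x)\widetilde D=H(y)-H(x)$, using $\partial_x=\partial_u-y\partial_v$ and $\partial_y=\partial_u-x\partial_v$. Modulo multiples of $\widetilde D$, we get $\partial_v\widetilde D=\partial_vD_t+D_t/v$ and
\[
 H'(x)H'(y)=-(y-x)^2\,\partial_x\widetilde D\,\partial_y\widetilde D=(y-x)^2J_t/v.
\]
Multiples of $\widetilde D$ in the weight do not affect the density at $\widetilde D=0$. Lemma~\ref{lem:KR} therefore gives $p_t(x,y)=(y-x)v^{-1}\pi_t(u,v,\eps/v)$.
\end{proof}

\subsection{The expansion}

\begin{proof}[Proof of Theorem~\ref{thm:expand}]
On $E$, write $t=4^\ell t_0$ with $4\nmid t_0$, and put $\kappa:=\beta_2(t_0)\in\{1,3/2\}$. Then $\eps=\kappa2^{-\ell}$, and the class $(\ell,\kappa)$ has conditional probability $c_\kappa\eps^2$ for a constant $c_\kappa$. Let $\pi_{\ell,\kappa}$ be the mean of $\pi_t$ over this class. After rescaling, Lemma~\ref{lem:exact} gives, for $\sigma\le1/4$,
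\begin{equation}\label{eq:exactF}
 F(\rho\sigma)=\sigma^5\sum_\kappa c_\kappa\sum_{\ell\ge0}\iint_{\substack{v>0\\u^2+4v\le1}}\lambda^2\,\pi_{\ell,\kappa}(\sigma u,\sigma^2v,\lambda)\,v\,du\,dv,\qquad\lambda:=\frac{\kappa2^{-\ell}}{\sigma^2v}.
\end{equation}
By flatness, the terms with $\ell\le1$ are $O(\sigma^B)$ for every $B$.

We next expand $\pi_t$ about $t=0$. Let $\ell\ge2$, $q:=4^{\ell-1}$ and $\gamma_j:=\beta_2(4t_0+j)-\beta_2(j)$. By \eqref{eq:two}, the difference $\beta_2(t+k)-\beta_2(k)$ vanishes unless $k=qj$, and then it equals $q^{-1/2}\gamma_j$. Thus, at $\zeta=q^{-1/2}$,
\begin{equation}\label{eq:perturb}
 h_t=h_0+\zeta^3\,\PV\sum_{j\ne0}\frac{j\gamma_jW(V+qj)}{j^2-u\zeta^2j-v\zeta^4},\qquad
 D_t=D_0+\zeta^5\sum_{j\ne0}\frac{\gamma_jW(V+qj)}{j^2-u\zeta^2j-v\zeta^4}.
\end{equation}

Let $\zeta$ vary in $[0,q^{-1/2}]$ on the right, with $q$ fixed. By Lemma~\ref{lem:forms}, the two sums and their derivatives are forms of step $q$ and bounded norm. Regarded as forms of step one, they have norm $O(q)$, which the factor $\zeta^3$ absorbs. The coefficients at $k=0,1,2$ do not change, so the vector stays uniformly nondegenerate. Corollary~\ref{cor:schwartz} and Taylor's theorem in $\zeta$ give
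\[
 g_t=\sum_{\nu<J}q^{-\nu/2}g^{(\nu)}_{q,t_0}+O(q^{-J/2})
\]
in every Schwartz seminorm, also after differentiation in $u$ and $v$. Here $g^{(0)}=g_0$ and $g^{(1)}=g^{(2)}=0$.

Each $g^{(\nu)}$ is a combination of derivatives of weighted densities of $\bZ_0$, and $q$ occurs only as a step in the weights. This has two consequences. First, $g^{(\nu)}$ vanishes unless its last two arguments are positive, and hence so does the remainder. Therefore \eqref{eq:pi} turns the coefficients, and the remainder divided by $q^{-J/2}$, into flat functions. Second, $g^{(\nu)}_{q,t_0}$ is defined for every unit $q$ of $\Omega_o$. It is continuous in $q$, together with its derivatives, by dominated convergence on the Fourier side.

Insert this expansion in \eqref{eq:exactF}, where $q^{-1/2}=2\lambda v\sigma^2/\kappa$, and apply Taylor's theorem in the arguments $\sigma u$ and $\sigma^2v$. Odd powers of $\sigma$ come with odd powers of $u$ and integrate to zero. Since $\sum_\ell\min(\lambda,1/\lambda)\ll1$, the remainder is $O(\sigma^{5+2J})$. The operator $\sigma\partial_\sigma$ preserves flatness and these remainder bounds. We obtain the differentiable expansion
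\[
 F(\rho\sigma)=\sum_{j<J}\sigma^{5+2j}\sum_{\ell\in\Z}\psi_j\big(4^{\ell-1},\log_2\sigma^{-2}-\ell\big)+O(\sigma^{5+2J}),
\]
where the added terms with $\ell\le1$ are again negligible. The function $\psi_j(q,x)$ is continuous, and smooth in $x$ with all derivatives $O(2^{-|x|})$.

For $j\le2$ it does not depend on $q$, so the inner sum has period one in $\log_2\sigma^{-2}$. In general $\psi_j$ is a uniform limit of functions that depend on $q$ only modulo an odd integer, and $4^\ell$ is periodic modulo that integer. The inner sum is therefore limit-periodic. Put $s=\rho\sigma$. Comparison with \eqref{eq:L} gives $\Psi_0=\Psi$, and Proposition~\ref{prop:smooth} gives the smoothness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With $O(1)$ exceptions, the gaps counted by $F_{X,Y}$ are the numbers $\rho d_m$ with $m\in\cS\cap(X,X+Y]$. Proposition~\ref{prop:coupling} with $r=1$, $n_1=0$ and $A=5$ gives $\PP(m\in\cS)=\rho+O(L^{-5})$ and
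\[
 F(s-C\Delta)-O(L^{-5})\le F_{X,Y}(s)\le F(s+C\Delta)+O(L^{-5}).
\]
By Theorem~\ref{thm:expand} and the bounded support, $F'(s)\ll s^4$ for all $s>0$. Since $L^{-5}\le\Delta^5$, the estimate follows. The asymptotic follows from \eqref{eq:L}. For the first $N$ gaps, discard the energies below $\sqrt N$ and split the rest dyadically.
\end{proof}

\section{The smallest gaps}\label{sec:poisson}

In this section $\bZ_t=(h_t,D_t,W)$ is taken at $u=v=0$, and $g_t$ denotes its unweighted density. Let $\eps=\beta_2(t)>0$ and $\widetilde d:=(h_t^2+4\eps D_tW)^{1/2}/D_t$. By \cite[Lemma 7.1]{L},
\begin{equation}\label{eq:quad}
 |d-\widetilde d|\ll\min(d,\widetilde d)^2\qquad\text{whenever }\min(d,\widetilde d)\text{ is small}.
\end{equation}
The inequality $\widetilde d\le\sigma$ says that $\bZ_t$ lies in
\[
 \Omega(\eps,\sigma):=\{(h,D,w):D,w>0,\ h^2+4\eps Dw\le\sigma^2D^2\}.
\]
On this set $|h|\le\sigma D$ and $w/D\le\sigma^2/\eps$. Corollary~\ref{cor:schwartz} therefore gives
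\begin{equation}\label{eq:first}
 \PP(\widetilde d\le\sigma\mid t)\ll\sigma\min(1,\sigma^2/\eps)^3.
\end{equation}

\begin{lemma}\label{lem:indep}
Fix $r$ and $R$, and let $\sigma\to0$ with $n\asymp\sigma^{-5}$. Let $\eps_1,\dots,\eps_r\in[\sigma^2/R,R\sigma^2]$ be values of $\beta_2$, and put $I_i:=\{1\le k\le n:\beta_2(t+k)=\eps_i\}$. Average the law of $(\bZ_{t+n_i}(V+n_i))_{i\le r}$ over the tuples of distinct $n_i\in I_i$. The density of this average tends to $g_0^{\otimes r}$ in Schwartz space, uniformly in $t$ and the $\eps_i$.
\end{lemma}

\begin{proof}
By \eqref{eq:two}, $I_i$ is a union of at most four progressions. Their difference is a power of two, and each has $\asymp n^{1/5}$ terms. Moreover, $t+n_i$ is divisible by a power of four of size $\gg\sigma^{-4}$. In particular, distinct $n_i$ are $\gg\sigma^{-4}$ apart.

We first show that the characteristic functions converge pointwise. By \eqref{eq:perturb} we may replace $\bZ_{t+n_i}$ by $\bZ_0$. Dropping the condition of distinctness adds a proportion $o(1)$ of tuples. For $\phi\in L^2(\Omega_o)$, the mean of $\phi(V+k)$ over $k\in I_i$ tends to $\E\phi$ in $L^2$. Indeed, this holds for characters, which have odd order, and these span a dense subspace. Apply this to $\phi=e^{i\xi_i\cdot\bZ_0}$ and multiply.

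It remains to show that the averaged characteristic functions are bounded in Schwartz space. Their derivatives insert monomial weights, which Proposition~\ref{prop:decay} permits. Let $T=|\xi|$ be large, and let $\xi_i\in\R^3$ be the longest component of $\xi$. By nondegeneracy and the separation of the centers, the hypothesis on $c_{j_0}$ holds with $j_0=n_i+k$. Here $k\in\{0,1,2\}$ depends only on $\xi$.

Suppose that a tuple has more than $T$ bad primes. Then one of the $O(T^{1/10})$ nonzero integers
\[
 n_{i'}-n_i+l,\qquad i'\ne i,\quad|l|\le T^{1/10}+2,
\]
has $\gg T^{9/10}$ prime factors in $(P,2P]$. This forces $T\le(\log n)^2$. In that range, a product $Q$ of $B$ such primes is less than the length of the progressions. It therefore divides $n_{i'}-n_i+l$ for a proportion $O(1/Q)$ of the tuples. If $\nu$ counts the prime factors of this integer in $(P,2P]$, the mean of $\binom\nu B$ is thus $O(1)$. By Markov's inequality, the proportion of tuples with more than $T$ bad primes is $O(T^{1/10-9B/10})$. Use the trivial bound for these tuples and Proposition~\ref{prop:decay} for the others.
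\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
Put $\sigma:=s/\rho$, so that $n\asymp\sigma^{-5}\ll L^5$. Let $\cN$ count the $1\le k\le n$ with $m+k\in\cS$ and $d_{m+k}\le\sigma$. It can differ from the count in the theorem only through a small gap within $O(1)$ of an endpoint. By Proposition~\ref{prop:coupling} and $F'(s)\ll s^4$, this has probability $o(1)$, and $\E\cN\to\lambda$.

Let $\cN_R$ be the part of $\cN$ with $\sigma^2/R\le\beta_2(m+k)\le R\sigma^2$. Each positive value $\eps$ of $\beta_2$ has probability $\asymp\eps^2$. The coupling, \eqref{eq:quad} and \eqref{eq:first} therefore give
\begin{equation}\label{eq:NR}
 \E(\cN-\cN_R)\ll1/R+o(1).
\end{equation}

Fix $r$ and $R$. Apply Proposition~\ref{prop:coupling}, with $A=5r+1$, and \eqref{eq:quad} to each term of the $r$th factorial moment of $\cN_R$. Up to $o(1)$, this moment lies between the values at $\sigma_\pm=\sigma(1\pm o(1))$ of
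\[
 \E_t\sum_{\eps_1,\dots,\eps_r}\ \sum_{n_i\in I_i\ \mathrm{distinct}}\PP\big(\bZ_{t+n_i}(V+n_i)\in\Omega(\eps_i,\sigma_\pm)\text{ for all }i\mid t\big).
\]
The $\eps_i$ run over the boundedly many values in $[\sigma^2/R,R\sigma^2]$. We have $|I_i|\sim n\PP(\beta_2=\eps_i)\asymp1/\sigma$, and the integral of $(1+|x|)^{-B}$ over $\Omega(\eps_i,\sigma_\pm)$ is $O(\sigma)$. By Lemma~\ref{lem:indep}, the last display equals
\[
 \Big(n\sum_\eps\PP(\beta_2=\eps)\int_{\Omega(\eps,\sigma_\pm)}g_0\Big)^r+o(1).
\]
The two signs give the same value up to $o(1)$. Indeed, for fixed $(D,w)$, the two ranges of $h$ differ in length by at most $2D(\sigma_+^2-\sigma_-^2)^{1/2}=o(\sigma)D$.

Thus the $r$th factorial moment is $(\E\cN_R)^r+o(1)$ for every $r$. Along any subsequence on which $\E\cN_R$ converges, $\cN_R$ tends to the Poisson law with the limiting mean. Letting $R\to\infty$ in \eqref{eq:NR} proves the first assertion. The second follows from \eqref{eq:L}, by passing to subsequences on which the argument of $\Psi$ converges modulo one.
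\end{proof}

\section{Exceptional windows}\label{sec:fail}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
Since $F$ is continuous, we can fix $\eta\in(0,1/10)$ such that, given $E$, the gap $d(U)$ is within $3\eta$ of an integer with probability less than $1/10$. We construct a window in which most gaps are within $2\eta$ of an integer.

Let $\cP$ be the set of primes in $(5^Y,\frac1{20}\log X_0]$. By Mertens' theorem,
\[
 \Theta:=\sum_{p\in\cP}\frac1p=-\log(c_0\log5)+o(1),
\]
which is as large as we wish. By Weil's bound, any pattern of $Y$ consecutive Legendre symbols $\pm1$ occurs $2^{-Y}p+O(Y\sqrt p)$ times modulo $p$. This is positive for $p\in\cP$. Hence there is a residue class, to a modulus at most $X_0^{1/15}$, whose members $X$ satisfy $4\mid X$ and
\[
 \chi_p(X+k)=\begin{cases}1,&k\equiv1\pmod{100},\\-1,&\text{otherwise},\end{cases}\qquad(p\in\cP,\ 1\le k\le Y).
\]

Choose $X\in(X_0,2X_0]$ uniformly in this class. Apply Lemmas~\ref{lem:exc} and~\ref{lem:second} to the admissible pair $(\lfloor X_0\rfloor,\lfloor X_0\rfloor)$. They give an absolute constant $C$ such that, for each $k\le Y$, the bound
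\[
 \Big|\sum_{2<p\notin\cP}\log\beta_p(X+k)\Big|\le C
\]
fails with probability at most $10^{-4}$. Fix an $X$ for which it fails for at most $10^{-4}Y$ values of $k$.

Divide $(X,X+Y]$ into blocks of $100$ integers, and take a block on which the bound always holds. Its first element $n'$ is $1$ modulo $4$, so every other element $n$ has $r(n)/r(n')\ll e^{2C-2\Theta}$. If $n\in\cS$, let $\lambda<n<\lambda'$ be the adjacent new eigenvalues. The equation $G(\lambda)=G(\lambda')$ reads
\[
 \sum_l\frac{r(l)}{(l-\lambda)(l-\lambda')}=0,
\]
and only the term $l=n$ is negative. Comparing it with the term $l=n'$ gives
\[
 (n-\lambda)(\lambda'-n)\le103^2\,r(n)/r(n')<\eta^2
\]
when $c_0$ is small. So, whatever the value of $c$, a new eigenvalue lies within $\eta$ of $n$.

This applies to all but $Y/50+O(1)$ points of $\cS$ in the window. By interlacing, all but $Y/25+O(1)$ of the gaps $\Lambda_{j+1}-\Lambda_j$ in the window are within $2\eta$ of $\{0,1,2,3,4\}$. There are at least $Y/2-O(1)$ gaps in all. Thus five intervals have empirical mass at least $9/10$ and limiting mass at most $1/10$. At one of their ten endpoints, the two distribution functions differ by at least $1/20$.
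\end{proof}

\end{document}
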